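\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\title[Rigidity at sparse scales]{Measure rigidity for multiplicative semigroups that are large only at sparse scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\den}{\operatorname{den}}

\begin{document}

\begin{abstract}
Einsiedler and Fish showed that Lebesgue measure is the only non-atomic measure on the circle invariant under a multiplicative semigroup with at least $N^\alpha$ elements up to $N$ for all large $N$. We show that infinitely many $N$ suffice, however sparse they are. If the semigroup contains infinitely many pairwise coprime integers, then $N^\alpha$ may also be lowered to $\exp((\log N)^\theta)$ for any $\theta>0$. The proof combines a differencing argument with a recent Diophantine estimate of Kadyrov. We give applications to finitely generated semigroups and to exponential sums over small subgroups.
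\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma\subset\N$ be a multiplicative semigroup. This paper concerns the Borel probability measures $\mu$ on $\T=\mathbb{R}/\Z$ that are invariant under $x\mapsto ux$ for every $u\in\Sigma$. Equivalently, the Fourier coefficients $\widehat\mu(h)=\int e(hx)\,d\mu(x)$, where $e(z)=e^{2\pi iz}$, satisfy
\[
\widehat\mu(uh)=\widehat\mu(h),\qquad u\in\Sigma,\ h\in\Z .
\]
We call $\Sigma$ \emph{rigid} if Lebesgue measure is the only non-atomic measure of this kind. Furstenberg's conjecture, the measure analogue of his theorem on closed invariant sets \cite{Furstenberg}, predicts that $\Sigma$ is rigid as soon as it has two multiplicatively independent elements.

Rudolph \cite{Rudolph} and Johnson \cite{Johnson} proved the conjecture for ergodic measures of positive entropy. Without an entropy assumption, Einsiedler and Fish \cite{EF} proved that $\Sigma$ is rigid if
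\begin{equation}\label{eq:EF}
\liminf_{N\to\infty}\frac{\log\#(\Sigma\cap[1,N])}{\log N}>0 .
\end{equation}
Kadyrov and Shynarbek relaxed this to a condition on ratios of elements of $\Sigma$, which again asks for $N^\alpha$ integers at every large scale (see \cite[\S1.2]{Kadyrov}). Huang \cite{Huang} obtained a rigidity statement for certain much thinner semigroups, using the additive structure of their generators $p$ and $p^j+1$.

The lower limit in \eqref{eq:EF} plays a real part in the argument of \cite{EF}. At each scale where $\Sigma$ is large, a typical point of a zero entropy measure must lie very close to a rational number. If this happens at all scales, the rationals coincide and the measure has an atom. If it happens only at sparse scales, one learns merely that the measure charges Liouville numbers. The power $N^\alpha$ matters too, because it has to beat the subexponential complexity that zero entropy provides. We address both points.

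\begin{thm}\label{thm:main}
A multiplicative semigroup $\Sigma\subset\N$ is rigid in each of the following cases.
\begin{enumerate}
\item For some $\alpha>0$, there are infinitely many $N$ with $\#(\Sigma\cap[1,N])\ge N^\alpha$.
\item $\Sigma$ contains infinitely many pairwise coprime integers and, for some $\theta>0$, there are infinitely many $N$ with
\[
\#(\Sigma\cap[1,N])\ge\exp\left((\log N)^\theta\right).
\]
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:primes}
Let $\theta>0$, and let $\mathcal{P}$ be a set of primes that has at least $(\log X)^\theta$ elements up to $X$ for arbitrarily large $X$. Then the semigroup generated by $\mathcal{P}$ is rigid.
\end{cor}

Nothing is assumed between the good scales. Thus for any function $\psi(N)\to\infty$, these semigroups may have fewer than $(\log N)^{\psi(N)}$ elements up to $N$ for infinitely many $N$.

The second part of Theorem \ref{thm:main} rests on the next estimate, in which the multipliers may grow as fast as one likes. For $T>0$ we write
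\[
I(x,T)=-\log\mu\{x'\in\T:\|x'-x\|<e^{-T}\}.
\]

\begin{thm}\label{thm:growth}
Let $a_1,a_2,\dots$ be pairwise coprime integers greater than $1$, and let $\theta,\epsilon\in(0,1)$. There exist $D$ and $T_0$ with the following property. If $\mu$ is invariant under $a_1,\dots,a_D$ and $|\widehat\mu(1)|\ge\epsilon$, then
\[
\mu\{x:I(x,T)\le T^\theta\}\ge\epsilon/4\qquad\text{for all }T\ge T_0 .
\]
\end{thm}

Positive entropy corresponds to linear growth of $I(x,T)$. With infinitely many coprime multipliers, we can therefore replace it by a condition of slow entropy type, in the sense of Katok and Thouvenot \cite{KT}.

\begin{cor}\label{cor:slow}
Let $\mu$ be invariant under infinitely many pairwise coprime integers. If
\[
\liminf_{T\to\infty}\mu\{x:I(x,T)\le T^\theta\}=0
\]
for some $\theta>0$, then $\mu$ is Lebesgue measure.
\end{cor}

We do not prove Furstenberg's conjecture for any finitely generated semigroup. For those we obtain only the approximate statement in Theorem \ref{thm:finite}.

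The idea behind Theorem \ref{thm:growth} is that, if $I(x,T)$ grows like a power of $T$, the information lost under multiplication by several coprime integers $b_1,\dots,b_k$ is nearly independent. Repeated differencing then produces cubes $x+\{0,\xi_1\}+\dots+\{0,\xi_k\}$ of typical points, with $\xi_i\in b_i^{-1}\Z$, and a Fourier coefficient averaged over such a cube must be small. Conditional measures on the fibres of $x\mapsto bx$ were used in this subject by Host \cite{Host}. The near-independence is a finite-scale relative of the product structure found by Einsiedler and Katok \cite{EK}.

Section \ref{sec:prior} records the results that we quote. Section \ref{sec:counting} shows that invariant measures avoid rationals of small height, which gives the first part of Theorem \ref{thm:main}. Section \ref{sec:differencing} contains the differencing lemma, and Section \ref{sec:jumps} controls sudden jumps of $I(x,T)$. We prove Theorem \ref{thm:growth} in Section \ref{sec:growth}. The remaining results above are deduced in Section \ref{sec:applications}, along with a bound for exponential sums.

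We write $\|x\|$ for the distance from $x$ to the nearest integer, and $z_+=\max(z,0)$. The symbols $O$, $\ll$, $\asymp$ and $o$ have their usual meanings. All measures are Borel probability measures.

\section{Prior results}\label{sec:prior}

\subsection{The Rudolph--Johnson theorem}

\begin{thm}[\cite{Rudolph,Johnson}]\label{thm:RJ}
Let $\Sigma$ contain two multiplicatively independent integers, and let $\mu$ be invariant and ergodic for $\Sigma$. Then either $\mu$ is Lebesgue measure or every element of $\Sigma$ acts with zero entropy.
\end{thm}

In the second case the Shannon--McMillan--Breiman theorem shows, as in \cite[Lemma 3.1]{EF}, that for every $\beta>0$ we have
\begin{equation}\label{eq:SMB}
\mu\{x:I(x,T)\le\beta T\}\ge1/2\qquad\text{for all large }T.
\end{equation}

\subsection{The pigeonhole argument of Einsiedler and Fish}

The next lemma comes from the proof of \cite[Lemma 3.2]{EF}.

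\begin{lem}\label{lem:pigeon}
Let $N\ge2$ and $\kappa>0$, and let $\mu$ be invariant under every element of a set $\mathcal{A}\subset\N\cap[1,N]$. If $I(x,(\kappa+2)\log N)<\log\#\mathcal{A}$, then $\|qx\|\le N^{-\kappa}$ for some integer $1\le q\le N$.
\end{lem}

\begin{proof}
The arc of radius $N^{-\kappa-2}$ about $x$ has measure greater than $1/\#\mathcal{A}$. By invariance, so does its image under each $u\in\mathcal{A}$. Hence two of the images meet, and $\|(u-u')x\|\le2N^{-\kappa-1}$ for some $u\ne u'$.
\end{proof}

\subsection{Kadyrov's estimate}

Let $\den(\xi)$ be the reduced denominator of a rational $\xi$. Its \emph{depth} with respect to a real number $y$ is
\[
\Delta_y(\xi)=-\log_2\left(\den(\xi)\,|y-\xi|\right).
\]
Fix a non-empty finite set $P$ of primes. For integers $j,B\ge2$, let $M_j(B)$ be the maximum over $y\in\mathbb{R}$ of the number of rationals $\xi$ such that
\[
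\den(\xi)=\prod_{p\in P}p^{n_p}\ \text{ with }\ n_p\log_2p\le B2^j,\qquad 2^j\le\Delta_y(\xi)<2^{j+1}.
\]

\begin{thm}[Proposition 2.1 in \cite{Kadyrov}]\label{thm:Kadyrov}
There is a constant $C=C(P)$ such that, for all sufficiently large integers $B$,
\[
\#\{j\ge2:M_j(B)>CB\}\ll_P B^3\log B .
\]
\end{thm}

Kadyrov deduces that measures invariant under five multiplicatively independent integers give uniformly small mass to punctured neighbourhoods of $0$. His preprint is our only Diophantine input. It does not locate the exceptional indices, so our constants are ineffective.

\section{Counting rational approximations}\label{sec:counting}

Fix multiplicatively independent integers $g_1,\dots,g_5>1$. Implied constants in this section depend only on them. For $\Lambda\in\N$ let
\[
U_\Lambda=\{g_1^{v_1}\cdots g_5^{v_5}:0\le v_i<\Lambda\}.
\]
The summation over scales in the next lemma follows \cite[\S3]{Kadyrov}. The difference is that we allow an arbitrary extra denominator $q$, which may vary with $u$.

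\begin{lem}\label{lem:count}
There are a constant $V_0$ and numbers $\omega_j\ge0$ with $\sum_j\omega_j<\infty$ such that the following holds. Let $y\in\mathbb{R}$, $\tau\ge0$ and $W\ge V\ge V_0(1+\tau)$. Then the proportion of $u\in U_\Lambda$ for which
\[
2^{-W}\le\|quy\|\le2^{-V}\quad\text{for some integer }1\le q\le2^\tau
\]
is
\[
\ll\sum_{2^{j+1}>V}\min(1,W2^{-j})\,\omega_j+\left(\frac{\tau}{V}\right)^4+\frac{W}{\Lambda}.
\]
\end{lem}

\begin{proof}
We may assume $W\le\Lambda$. Let $P$ be the set of primes dividing $g_1\cdots g_5$. Take $C$ in Theorem \ref{thm:Kadyrov} to be an integer, and choose $r_0\ge4$ so that the theorem applies to $B\ge2^{r_0}$.

Call $(j,r)$ \emph{regular} if $M_{j-1}(2^r)$ and $M_j(2^r)$ are both at most $C2^r$. The pair $(j,r_0)$ is regular for all large $j$, and by increasing $V_0$ we need only consider such $j$. Let $r(j)\le\infty$ be the supremum of the $r$ such that $(j,r_0),\dots,(j,r)$ are all regular, and put $\omega_j=16^{-r(j)}$. For finite $r$ there are $O(r8^r)$ indices with $r(j)=r$, so $\sum\omega_j<\infty$.

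For each $u$ being counted, choose $q$, let $n$ be the integer nearest to $quy$, and attach to $u$ the rational $\xi=n/(qu)$. Write $\den(\xi)=ss'$, where $s$ is composed of primes in $P$ and $s'$ is coprime to them. Then $s'\mid q$. Put $m=qu/\den(\xi)\in\N$ and $\Delta=\Delta_y(\xi)$. Since $\|quy\|=m2^{-\Delta}$, we have $\Delta\ge V\ge\tau$ and $m\le2^\Delta$. Therefore
\begin{equation}\label{eq:valuations}
|\ord_p(u)-\ord_p(s)|\log_2p\le\Delta,\qquad p\in P.
\end{equation}
Say that $\xi$ has \emph{type} $j$ if $2^j\le\Delta<2^{j+1}$.

By \eqref{eq:valuations} and multiplicative independence, the exponent vectors of the $u$ attached to one $\xi$ of type $j$ lie in a cube of side $O(2^j)$. Also $2^{-2W}\le u|y-\xi|\le1$, so only $O(W)$ of them lie on any line in the direction of $v_1$. The number of these $u$ is thus
\begin{equation}\label{eq:perfraction}
\ll\min(2^j,W)\min(2^j,\Lambda)^4 .
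\end{equation}

Next we count the rationals. Suppose that
\begin{equation}\label{eq:admissible}
r_0\le r\le r(j),\qquad(2C2^r+1)\tau\le2^{j-1};
\end{equation}
this holds for $r=r_0$ if $V_0$ is large. We claim that, for a small constant $c>0$, a cube of exponent vectors of side $c2^{r+j}$ gives rise to at most $2C2^r$ rationals of type $j$.

Otherwise, select exactly $2C2^r+1$ of them. Let $s_0$ be the greatest common divisor of their factors $s$, and let $s_1$ be the least common multiple of their factors $s'$. The rationals $s_0s_1\xi$ are distinct and have reduced denominators $s/s_0$. By \eqref{eq:valuations},
\[
\ord_p(s/s_0)\log_2p\le2^{j+2}+O(c2^{r+j})\le2^r\cdot2^{j-1}.
\]
Their depths with respect to $s_0s_1y$ are $\Delta_y(\xi)-\log_2(s_1/s')$, and these lie in $[2^{j-1},2^{j+1})$ by \eqref{eq:admissible}. This contradicts the regularity of $(j,r)$. Hence the total number of rationals of type $j$ is
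\begin{equation}\label{eq:fractions}
\ll2^r\left(1+\Lambda2^{-r-j}\right)^5 .
\end{equation}

If $2^{r_0+j}\le\Lambda$, take the largest $r$ that satisfies \eqref{eq:admissible} and $2^{r+j}\le\Lambda$. By \eqref{eq:perfraction} and \eqref{eq:fractions}, type $j$ accounts for a proportion
\[
\ll\min(1,W2^{-j})16^{-r}\ll\min(1,W2^{-j})\left(\omega_j+\frac{\tau^4}{2^{4j}}+\frac{2^{4j}}{\Lambda^4}\right)
\]
of $U_\Lambda$. The sum over these $j$ obeys the stated bound.

If $2^{r_0+j}>\Lambda$, then \eqref{eq:fractions} with $r=r_0$ gives $O(1)$ rationals of type $j$. All denominators are at most $2^{O(\Lambda)}$, so at most one rational has depth exceeding a large constant multiple of $\Lambda$. These types therefore contain $O(1)$ rationals in all, and by \eqref{eq:perfraction} they account for a proportion $O(W/\Lambda)$.
\end{proof}

\begin{prop}\label{prop:rationals}
For every $\delta>0$ there is $\kappa>0$ such that, whenever $\mu$ is invariant under $g_1,\dots,g_5$ and gives no mass to the rationals, we have
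\[
\mu\{x:\|qx\|\le N^{-\kappa}\text{ for some }1\le q\le N\}\le\delta\qquad\text{for all }N\ge2 .
\]
\end{prop}

\begin{proof}
Apply Lemma \ref{lem:count} with $\tau=\log_2N$ and $V=\kappa\tau$, where $\kappa\ge2V_0$, and integrate over $y$ with respect to $\mu$. Let $\Lambda\to\infty$ and then $W\to\infty$. By invariance, the measure in question is
\[
\ll\sum_{2^{j+1}>\kappa}\omega_j+\kappa^{-4},
\]
which tends to $0$ as $\kappa\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
A semigroup without five multiplicatively independent elements involves finitely many primes, and so has $(\log N)^{O(1)}$ elements up to $N$. We may thus take $g_1,\dots,g_5\in\Sigma$.

Almost every ergodic component $\mu$ of a non-atomic invariant measure gives no mass to the rationals. Suppose such a $\mu$ is not Lebesgue measure, and take $\kappa$ from Proposition \ref{prop:rationals} with $\delta=1/4$. By Theorem \ref{thm:RJ}, we have \eqref{eq:SMB} with $\beta=\alpha/(2\kappa+4)$. For a large $N$ as in the hypothesis, Lemma \ref{lem:pigeon} then shows that the set in Proposition \ref{prop:rationals} has measure at least $1/2$. This is a contradiction.
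\end{proof}

\section{The differencing lemma}\label{sec:differencing}

Let $\mathbf z$ be a random element of $\Z/q\Z$. For $m\mid q$ and $z$ in the support of $\mathbf z$, write
\[
p_m=p_m(z)=\PP(m\mathbf z=mz).
\]
Our differencing lemma is a weighted form of Erd\H{o}s's theorem on boxes in dense hypergraphs \cite{Erdos}.

\begin{lem}\label{lem:differencing}
Let $b_1,\dots,b_k$ be pairwise coprime, with product $b$ dividing $q$. Let $h_i\mid b_i$, and let $A>2\log k$. Suppose that at every point of a subset $E$ of the support we have
\begin{equation}\label{eq:cubehyp}
\frac{p_{h_ib/b_i}}{p_b}\le e^{-A}\quad(1\le i\le k),\qquad
\frac{p_1}{p_b}\le e^{A/2^{k+2}}\prod_{i=1}^k\frac{p_{b/b_i}}{p_b}.
\end{equation}
If $\PP(\mathbf z\in E)\ge e^{-A/2^{k+2}}$, then there are $z_0$ and $\xi_i\in b_i^{-1}\Z$, with $h_i\xi_i\notin\Z$, such that
\[
z_0+q(\nu_1\xi_1+\dots+\nu_k\xi_k)\in E\qquad\text{for all }\nu\in\{0,1\}^k .
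\]
\end{lem}

\begin{proof}
Condition on a value of $b\mathbf z$ for which $E$ has conditional probability at least $e^{-A/2^{k+2}}$. By the Chinese remainder theorem, the elements of the corresponding coset are uniquely of the form $z_*+q\sum c_i/b_i$ with $c_i\in\Z/b_i\Z$. The conditional probability of the vector $c$ is $p_1/p_b$. That of the coordinate $c_i$ is $p_{b/b_i}/p_b$, and that of $h_ic_i$ is $p_{h_ib/b_i}/p_b$.

Let $\rho$ be the product of the conditional laws of the $k$ coordinates, and let $E'$ be the set of $c$ that correspond to points of $E$. The second inequality in \eqref{eq:cubehyp} gives $\rho(E')\ge e^{-A/2^{k+1}}$. Choose $c^0$ and $c^1$ independently with law $\rho$. One application of the Cauchy--Schwarz inequality in each coordinate gives
\[
\PP\left((c_1^{\nu_1},\dots,c_k^{\nu_k})\in E'\text{ for all }\nu\right)\ge\rho(E')^{2^k}\ge e^{-A/2}.
\]
By the first inequality in \eqref{eq:cubehyp}, the probability that $c^0\in E'$ and $h_ic_i^0=h_ic_i^1$ for some $i$ is at most $ke^{-A}<e^{-A/2}$. So some pair lies in the first event and not in the second, and we take $\xi_i=(c_i^1-c_i^0)/b_i$.
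\end{proof}

Two elementary facts will let us verify \eqref{eq:cubehyp}. The first is the pointwise form of the submodularity of entropy.

\begin{lem}\label{lem:submodular}
If $m,m'$ are coprime divisors of $q$, then $p_mp_{m'}\le e^sp_1p_{mm'}$ at $\mathbf z$ with probability at least $1-e^{-s}$.
\end{lem}

\begin{proof}
The pair $(mz,m'z)$ determines $z$. So the sum of $p_mp_{m'}$ over the $z$ with a given value of $mm'z$ is at most $p_{mm'}^2$. Hence $p_mp_{m'}/(p_1p_{mm'})$ has expectation at most $1$, and Markov's inequality applies.
\end{proof}

\begin{lem}\label{lem:arcs}
Partition $\T$ into arcs with lengths between $e^{-T}/C$ and $Ce^{-T}$, and let $Q(x)$ be the arc containing $x$. Outside a set of $\mu$-measure $O_C(e^{-s})$, we have
\[
|I(x,T)+\log\mu(Q(x))|\le s\qquad\text{and}\qquad I(x,T)\le T+s .
\]
\end{lem}

\begin{proof}
Let $Q^*$ be the $e^{-T}$-neighbourhood of an arc $Q$. Since $\sum\mu(Q^*)\ll_C1$, the arcs with $\mu(Q)\le e^{-s}\mu(Q^*)$ have total measure $O_C(e^{-s})$. Next cut each $Q$ into $O_C(1)$ pieces of length less than $e^{-T}$. The pieces of measure at most $e^{-s}\max(\mu(Q),e^{-T})$ also have total measure $O_C(e^{-s})$. Both inequalities hold at all other points.
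\end{proof}

\section{Large jumps}\label{sec:jumps}

In this section and the next we work under the hypotheses of Theorem \ref{thm:growth}, with $g_i=a_i$ for $i\le5$. Our aim is to bound $I(x,e^J)$ for large $J$. Constants in $O$ and $\ll$ depend only on $\theta$, $\epsilon$ and the $g_i$. Constants in $O_*$, and the rate of $o(1)$ as $J\to\infty$, may also depend on the $a_i$ and on the other fixed parameters. None of them depends on $\mu$.

Fix a smooth probability density $\varphi$ that is supported in $[\theta/4,2]$ and positive on $[\theta/2,3/2]$. Let $t$ have density $J^{-1}\varphi(t/J)$, put $T=e^t$, and let $x$ be independent of $t$ with law $\mu$. Define
\[
\ell(x,T)=\log\left(J^2+\min(I(x,T),e^{3J})\right)\in[0,4J].
\]
This is non-decreasing in $T$. If $\mu$ is invariant under $u\le e^L$, then
\begin{equation}\label{eq:monotone}
I(ux,T-L)\le I(x,T),\qquad\ell(ux,T-L)\le\ell(x,T)
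\end{equation}
at every point.

We have $\E\,\ell(x,e^\sigma T)=\iint J^{-1}\varphi((t-\sigma)/J)\,\ell(x,e^t)\,dt\,d\mu(x)$. As a function of $\sigma$, this has first derivative $O(1)$ and second derivative $O(1/J)$. So for some $\beta=O(1)$,
\begin{equation}\label{eq:linear}
\E\,\ell(x,e^\sigma T)=\E\,\ell(x,T)+\beta\sigma+O(\sigma^2/J).
\end{equation}

We now show that rare large jumps contribute little to the growth of $\ell$.

\begin{prop}\label{prop:jumps}
Let $Z(x)=\ell(x,T)-\ell(x,T/2)$. For each fixed $R\ge10$,
\[
\E(Z-R)_+\le O(e^{-R/20})+o(1).
\]
\end{prop}

\begin{proof}
Fix $T$ and an integer $2\le B\le J^2$. Let $m\asymp T$ be the largest integer with $(g_1\cdots g_5)^m\le e^{T/8}$, and put $\mathcal U=\{u^m:u\in U_B\}$. The sets $uU_m$ with $u\in\mathcal U$ partition $U_{Bm}$. If
\begin{equation}\label{eq:shell}
e^{-T}\le\|uy\|\le4e^{-T/2},
\end{equation}
then $2^{-2T}\le\|u'y\|\le2^{-T/4}$ for every $u'\in uU_m$. By Lemma \ref{lem:count} with $\tau=0$, for each $y$ at most $\delta B^5$ elements of $\mathcal U$ satisfy \eqref{eq:shell}, where
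\[
\delta\asymp\frac1B+\omega(T),\qquad\omega(T)=\sum_{2^{j+3}>T}\min(1,T2^{-j})\,\omega_j .
\]
The coefficient of each $\omega_j$ has integral $O(1)$ with respect to $dt$, and only indices $j\gg J$ occur. Therefore
\begin{equation}\label{eq:omega}
\E\,\omega(T)=o(1/J).
\end{equation}

For an integer $s\in[2\log J,4J]$, let $Y_s=\{x:I(x,T/2)\le e^s\}$. Call $x$ \emph{$s$-bad} if
\[
x\in Y_s\quad\text{and}\quad\ell(x,T)>s+5\log B+2 .
\]

\begin{claim}\label{claim:bad}
For $x$ outside a set of measure $4Je^{-J^2}$, and for every $s$, there are at most $2\delta B^5$ elements $u\in\mathcal U$ such that $ux$ is $s$-bad.
\end{claim}

\begin{proof}[Proof of claim]
A maximal disjoint family of arcs of radius $e^{-T/2}$ centred in $Y_s$ has at most $\exp(e^s)$ members. So $Y_s$ splits into at most $\exp(e^s)$ pieces of diameter at most $4e^{-T/2}$. Partition $\T$ by recording, for each $u\in\mathcal U$, whether $ux\in Y_s$ and, if so, in which piece. There are at most $\exp(2e^sB^5)$ atoms. We discard those of measure less than $\exp(-3e^sB^5)$, whose total measure is at most $e^{-J^2}$.

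Let $x$ lie in a remaining atom. For each $x'$ in that atom, all but $\delta B^5$ of the $u$ with $ux\in Y_s$ satisfy $\|u(x-x')\|<e^{-T}$. By averaging, for all but $2\delta B^5$ of these $u$ this inequality holds on at least half of the atom. Invariance then gives $I(ux,T)\le3e^sB^5+\log2$, so $ux$ is not $s$-bad.
\end{proof}

Suppose that $Z(x)>5\log B+3$. Then $x$ is $s$-bad for $s=\lceil\ell(x,T/2)\rceil$, and for at least $Z(x)-5\log B-3$ values of $s$ in all. Take $B=\lfloor J^2\rfloor$, sum over $s$, and use Claim \ref{claim:bad}, invariance and \eqref{eq:omega}. This gives
\begin{equation}\label{eq:hugejumps}
\E(Z-10\log J-3)_+\ll J\left(J^{-2}+\E\,\omega(T)\right)+J^2e^{-J^2}=o(1).
\end{equation}

For smaller jumps we must use fewer values of $s$. For $u\in\mathcal U$, the difference $\ell(x,BT)-\ell(ux,T/2)$ is non-negative by \eqref{eq:monotone} and has mean $O(\log B)$ by \eqref{eq:linear}. It therefore exceeds $\sqrt B$ with probability $O(B^{-1/2}\log B)$. When it does not, $\lceil\ell(ux,T/2)\rceil$ is one of $O(\sqrt B)$ integers determined by $x$ and $T$. Averaging over $u$ and applying Claim \ref{claim:bad}, we obtain
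\[
\PP(Z>5\log B+3)\ll B^{-1/2}\log B+\sqrt B\,\E\,\omega(T).
\]
Integrate this tail bound from $R$ to $10\log J+3$. The first term gives $O(e^{-R/20})$, and the second gives $O(J\,\E\,\omega(T))=o(1)$. Together with \eqref{eq:hugejumps}, this proves the proposition.
\end{proof}

\section{Proof of Theorem \ref{thm:growth}}\label{sec:growth}

We choose the parameters in the following order. First, $\gamma>0$ is small in terms of $\theta$ and $\epsilon$. Next, $V$ and then $k\ge2$ are large, and
\[
\eta=\frac{\gamma}{k2^{k+6}} .
\]
Then come a large even integer $K$, a large integer $n$, a large number $R$, and finally $D$. Put $\mathcal I=\{6,\dots,D\}$ and $d=\#\mathcal I$.

\subsection{Points at which the bias is visible}

Choose $\zeta$ with $|\zeta|=1$ so that $f(x)=\operatorname{Re}(\zeta e(x))$ has $\int f\,d\mu\ge\epsilon$. Put $r=\lceil\sqrt J\rceil$ and $j_1=\lceil4J\rceil$. For $r\le j\le j_1$, tile $\Z^D$ in the standard way by translates of
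\[
[0,2^j)^5\times[0,2^{j-r})^d,
\]
which we call boxes of level $j$. Independently of each other and of $t$, choose $y$ with law $\mu$ and $v$ uniformly in the box of level $j_1$ at the origin. We realize our random point as $x=a^vy$, where $a^v=\prod a_i^{v_i}$. Given $t$ and $v$, it still has law $\mu$.

Let $F_j$ be the average of $f(a^{v'}y)$ over the $v'$ in the box of level $j$ containing $v$. Then $F_{j_1},F_{j_1-1},\dots,F_r$ is a martingale, bounded by $1$ and of mean at least $\epsilon$. Stopping it when it first takes a value at most $\epsilon/2$ shows that
\begin{equation}\label{eq:G}
\PP(G)\ge\epsilon/2,\qquad\text{where }G=\{F_j>\epsilon/2\text{ for all }j\}.
\end{equation}

From now on $j=j(T)$ is the largest integer with $(g_1\cdots g_5)^{2^{j+1}}\le e^{T/4}$. Thus $2^j\asymp T$ and $r\le j\le j_1-2r$, and $j$ takes each value with probability $O(1/J)$. Let $w$ be the indicator of $F_{j+2r}>\epsilon/2$, so that $w\ge1_G$.

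We will use the following \emph{shift principle}. Given $t$, translating $v$ by a fixed vector of size $O_*(T)$ changes its law by $O_*(2^{-r})$ in total variation. Except with probability $O_*(2^{-r})$, the translation also keeps $v$ in its box of level $j+2r$, and so leaves $w$ unchanged.

Let $v^+=v+(2^j,\dots,2^j,2^{j-r},\dots,2^{j-r})$. Let $u=a^{v'-v}$, where $v'$ is uniform in the box of level $j$ containing $v^+$. For large $J$, this is a positive integer with $u\le e^{T/2}$. For $i\in\mathcal I$, the power of $a_i$ in $u$ divides
\[
h_i=a_i^{2^{j+1-r}}.
\]
Given $t$ and $v$, we can write $u=u_0u_1$ with $u_1$ uniform in $U_{2^j}$ and independent of $u_0$. Define a function on $\T$, depending on $t$ and $v$, by
\[
\Psi(x')=\E_uf(ux').
\]
Then $\Psi(x)$ is the value of $F_j$ with $v$ replaced by $v^+$. Since martingale increments are orthogonal, $\sum_i\E|F_{i+2r}-F_i|^2\le2r$. The shift principle and Chebyshev's inequality therefore give
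\begin{equation}\label{eq:visible}
\PP(w=1,\ \Psi(x)<\epsilon/4)\le O(r/J)+O_*(2^{-r})=o(1).
\end{equation}

\subsection{The information lost under multiplication}

Put $L=T/K$. For $i\in\mathcal I$, let $b_i$ be the largest power of $a_i$ not exceeding $e^L$. Note that $h_i\mid b_i$ for large $J$. For $S\subset\mathcal I$ with $|S|\le K/2$, put $b_S=\prod_{i\in S}b_i$ and
\[
I_S=J^2+I(b_Sx,T-|S|L),\qquad\ell_S=\ell(b_Sx,T-|S|L).
\]
These decrease as $S$ grows, by \eqref{eq:monotone}. We abbreviate $\{i\}$ to $i$, and we set
\[
X_i=X_i(x)=\ell_\emptyset-\ell_i\ge0 .
\]

Given $S$, let $q=b_S\lceil e^T/b_S\rceil$ and $\mathbf z=\lfloor qx\rfloor\in\Z/q\Z$, and define $p_m$ as in Section \ref{sec:differencing}, conditionally on $t$ and $v$. Let $m\mid q$ be a product of powers of the $a_i$. The value of $m\mathbf z$ records which arc $[cm/q,(c+1)m/q)$ contains $mx$, and by invariance $p_m$ is the measure of that arc.

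We apply Lemmas \ref{lem:arcs} and \ref{lem:submodular} with $s=J$ to all $S$ at once. Outside an \emph{exceptional event} of probability $O_*(e^{-J})$, we have $\ell_S=\log I_S$ and, for $S'\subset S$ and $i\in S$,
\begin{gather}
-\log p_{b_{S'}}=I_{S'}-J^2+O(J),\label{eq:compare}\\
-\log p_{h_ib_{S\setminus i}}=I\big(h_ib_{S\setminus i}x,\ T-(|S|-1)L-\log h_i\big)+O(J),\label{eq:compare2}\\
I_\emptyset-I_i\le I_{S\setminus i}-I_S+O(J).\label{eq:submodular}
\end{gather}
Adding \eqref{eq:submodular} along a chain of subsets of $S$ gives
\begin{equation}\label{eq:chain}
\sum_{i\in S}(I_\emptyset-I_i)\le I_\emptyset-I_S+O_*(J).
\end{equation}
All these errors are $o(I_\emptyset)$, since $I_\emptyset\ge J^2$.

If $X_i>8/K$, then $I_\emptyset-I_i\ge4I_\emptyset/K$. By \eqref{eq:chain}, this cannot hold for $K/2$ indices at once. Hence
\begin{equation}\label{eq:fewlarge}
\frac1d\sum_{i\in\mathcal I}\PP(X_i>8/K)\le\frac Kd+o(1).
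\end{equation}

\subsection{Applying the differencing lemma}

Call $i$ \emph{active} if $X_i>\gamma/K$. Call a set $S\subset\mathcal I$ of size $k$ \emph{stable} if
\[
\Gamma_{S,i}:=\ell_{S\setminus i}-\ell_S-X_i\le\eta/K\qquad\text{for all }i\in S .
\]

\begin{claim}\label{claim:stable}
Each $S$ of size $k$ fails to be stable with probability at most $O(k^2/\eta K)+o(1)$.
\end{claim}

\begin{proof}[Proof of claim]
We have $(I_i-I_S)(I_{S\setminus i}-I_S)\ge0$. Outside the exceptional event, \eqref{eq:submodular} then gives
\[
I_iI_{S\setminus i}\ge I_S(I_i+I_{S\setminus i}-I_S)\ge I_S(I_\emptyset-O(J)),
\]
so $\Gamma_{S,i}\ge-O(1/J)$. On the exceptional event $|\Gamma_{S,i}|\le4J$. On the other hand, \eqref{eq:linear} gives
\[
\E\,\Gamma_{S,i}=\beta\log\frac{(1-(k-1)/K)(1-1/K)}{1-k/K}+o(1)=O(k/K^2)+o(1).
\]
The same bound therefore holds for $\E(\Gamma_{S,i})_+$, and Markov's inequality finishes the proof.
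\end{proof}

\begin{claim}\label{claim:cube}
For each $S$ of size $k$, there is probability $o(1)$ that $\Psi(x)\ge\epsilon/4$, $S$ is stable, and every $i\in S$ is active.
\end{claim}

\begin{proof}[Proof of claim]
We first show that, apart from an event of probability $o(1)$, stability and activity force \eqref{eq:cubehyp}. Stability gives
\[
I_{S\setminus i}-I_S\le I_\emptyset\left(1-e^{-X_i-\eta/K}\right)\le I_\emptyset-I_i+\eta I_\emptyset/K .
\]
So by \eqref{eq:compare} and \eqref{eq:chain},
\begin{align*}
\log\frac{p_1}{p_{b_S}}-\sum_{i\in S}\log\frac{p_{b_{S\setminus i}}}{p_{b_S}}
&=\sum_{i\in S}(I_{S\setminus i}-I_S)-(I_\emptyset-I_S)+O_*(J)\\
&\le\frac{2k\eta I_\emptyset}{K}=\frac1{2^{k+2}}\cdot\frac{\gamma I_\emptyset}{8K}.
\end{align*}

Next consider
\[
\ell_{S\setminus i}-\ell\big(h_ib_{S\setminus i}x,\ T-(k-1)L-\log h_i\big).
\]
It is non-negative, and it has mean $o(1)$ by \eqref{eq:linear}, because $\log h_i=O_*(2^{-r}T)$. So it is $o(1)$ with probability $1-o(1)$. In that case \eqref{eq:compare}--\eqref{eq:submodular} and the activity of $i$ give
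\[
-\log\frac{p_{h_ib_{S\setminus i}}}{p_{b_S}}\ge I_{S\setminus i}-I_S-o(I_\emptyset)\ge I_\emptyset-I_i-o(I_\emptyset)\ge\frac{\gamma I_\emptyset}{4K}.
\]
Thus \eqref{eq:cubehyp} holds at $\mathbf z$, for the moduli $(b_i)_{i\in S}$, when $A$ is the power of $2$ in $(\gamma I_\emptyset/8K,\gamma I_\emptyset/4K]$.

Now fix $t$, $v$ and a power of two $A\ge\gamma J^2/8K$. Let $E$ be the set of $z$ that satisfy \eqref{eq:cubehyp} and for which $\Psi\ge\epsilon/4$ somewhere on $[z/q,(z+1)/q)$. It suffices to prove that $\PP(\mathbf z\in E)<e^{-A/2^{k+2}}$, since the sum of these bounds over $A$ is $o(1)$.

Suppose not, and take $z_0$ and $(\xi_i)_{i\in S}$ from Lemma \ref{lem:differencing}. As $u/q\le e^{-T/2}$, the function $\Psi$ is at least $\epsilon/4-o(1)$ at each of the $2^k$ points $z_0/q+\sum\nu_i\xi_i$. Averaging over $\nu$, we obtain
\begin{equation}\label{eq:cosines}
\frac\epsilon4-o(1)\le\E_u\prod_{i\in S}|\cos\pi u\xi_i|\le\frac1k\sum_{i\in S}\E_u|\cos\pi u\xi_i|^k .
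\end{equation}

Since $\gcd(u,b_i)$ divides $h_i$ and $h_i\xi_i\notin\Z$, the number $u\xi_i$ is never an integer. Hence $\|u\xi_i\|\ge1/b_i\ge2^{-2T/K}$. Apply Lemma \ref{lem:count} to the real number $u_0\xi_i$, with $\tau=0$, $W=2T/K$ and $\Lambda=2^j$. This gives
\[
\PP_u\left(\|u\xi_i\|\le2^{-V}\right)\ll\sum_{2^{m+1}>V}\omega_m+\frac1K .
\]
We choose $V$ and $K$ so that this probability is at most $\epsilon/16$, and $k$ so that $\cos^k(\pi2^{-V})\le\epsilon/16$. The right-hand side of \eqref{eq:cosines} is then at most $\epsilon/8$, which is impossible for large $J$.
\end{proof}

If more than $\gamma d$ indices are active, then a uniformly random set $S$ of size $k$ consists of active indices with probability at least $(\gamma/2)^k$. Averaging the two claims over $S$ and using \eqref{eq:visible}, we find that
\[
\PP(w=1,\text{ more than }\gamma d\text{ indices are active})\le O\left(\frac{2^kk^2}{\gamma^k\eta K}\right)+o(1).
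\]
For large $K$ this is at most $\gamma+o(1)$. Put $X_i^\flat=\min(X_i,8/K)$. It follows that
\begin{equation}\label{eq:smallloss}
\frac1d\sum_{i\in\mathcal I}\E\,wX_i^\flat\le\frac\gamma K+\frac8K\cdot2\gamma+o(1)=\frac{17\gamma}K+o(1).
\end{equation}

\subsection{From multiplication to change of scale}

Let $Y(x)=\ell(x,T)-\ell(x,T-L)$, so that $0\le Y\le Z$. For each $i\in\mathcal I$,
\[
\ell(b_ix,T)-\ell(x,T)=Y(b_ix)-X_i(x).
\]
Sum this along $x,b_ix,\dots,b_i^{n-1}x$, and use $\ell(b_i^nx,T)\le\ell(x,T+nL)$. If some $X_i(b_i^mx)$ exceeds $8/K$, we use the trivial bound $nR$ instead. In both cases,
\begin{align*}
\sum_{m=1}^n\min(Y(b_i^mx),R)&\le\sum_{m=0}^{n-1}X_i^\flat(b_i^mx)+\ell(x,T+nL)-\ell(x,T)\\
&\qquad+nR\sum_{m=0}^{n-1}1_{X_i(b_i^mx)>8/K}.
\end{align*}

Multiply by $w/n$, take expectations, and average over $i$. Replacing $x$ by $b_i^mx$ translates $v$ by $O_*(T)$, so the shift principle applies. By \eqref{eq:smallloss}, \eqref{eq:linear}, \eqref{eq:fewlarge} and Proposition \ref{prop:jumps},
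\[
\E\,wY\le\frac{17\gamma}K+O\left(\frac{\log(1+n)}n\right)+\frac{nRK}d+O(e^{-R/20})+o(1).
\]
We choose $n$ and $R$, and then $D$, so that each of the three middle terms is at most $\gamma/K$. Since $w\ge1_G$, for large $J$ we have
\begin{equation}\label{eq:slope}
\E\,1_GY\le21\gamma/K .
\end{equation}

Put $\sigma=-\log(1-1/K)\in[1/K,1]$. By monotonicity,
\[
\int_{\theta J/2}^{J+1}\left(\ell(x,e^t)-\ell(x,e^{t-\sigma})\right)dt\ge\sigma\left(\ell(x,e^J)-\ell(x,e^{\theta J/2})\right).
\]
The density of $t$ is $\gg1/J$ on this interval, and $t$ is independent of $x$ and $G$. So \eqref{eq:slope} gives
\[
\E\,1_G\left(\ell(x,e^J)-\ell(x,e^{\theta J/2})\right)\ll\gamma J,
\]
with a constant depending only on $\theta$. We choose $\gamma$ so that the left-hand side is at most $\epsilon\theta J/40$.

By \eqref{eq:G} and Markov's inequality, the difference in parentheses is at most $\theta J/4$ with probability at least $2\epsilon/5$. By Lemma \ref{lem:arcs}, we have $\ell(x,e^{\theta J/2})\le\theta J/2+1$ with probability $1-o(1)$. Hence for all large $J$, we have $\ell(x,e^J)\le\theta J$, and so $I(x,e^J)\le e^{\theta J}$, with probability at least $\epsilon/4$. This proves Theorem \ref{thm:growth}. \qed

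\section{Applications}\label{sec:applications}

In this section $a_1,a_2,\dots$ are pairwise coprime integers greater than $1$.

\subsection{Finitely generated semigroups and rigidity}

A single large scale already forces an invariant measure to be close to Lebesgue measure.

\begin{thm}\label{thm:finite}
For $\theta,\epsilon\in(0,1)$ there are $D$ and $N_0$ with the following property. Let $N\ge N_0$, and let $\mathcal A\subset\N\cap[1,N]$ have at least $\exp((\log N)^\theta)$ elements. If $\mu$ is non-atomic and invariant under $a_1,\dots,a_D$ and under every element of $\mathcal A$, then $|\widehat\mu(h)|<\epsilon$ for all $h\ne0$.
\end{thm}

\begin{proof}
The image of $\mu$ under $x\mapsto hx$ satisfies the same hypotheses, so we may take $h=1$. Choose $D\ge5$ by Theorem \ref{thm:growth} with exponent $\theta/2$. Choose $\kappa$ by Proposition \ref{prop:rationals} with $\delta=\epsilon/8$, and put $T=(\kappa+2)\log N$.

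Suppose that $|\widehat\mu(1)|\ge\epsilon$. For large $N$ we then have $I(x,T)\le T^{\theta/2}<\log\#\mathcal A$ on a set of measure at least $\epsilon/4$. By Lemma \ref{lem:pigeon}, this set lies in the set of Proposition \ref{prop:rationals}, whose measure is at most $\epsilon/8$. This is a contradiction.
\end{proof}

Theorem \ref{thm:main}(2) follows, since under its hypotheses Theorem \ref{thm:finite} applies for every $\epsilon$.

For Corollary \ref{cor:primes}, take $m=\lfloor(\log X)^\theta\rfloor$ primes of $\mathcal P$ up to $X$. Their $2^m$ squarefree products are at most $N=\lceil X\rceil^m$, and $m\log2\ge(\log N)^{\theta/(2+2\theta)}$ for large $X$. So Theorem \ref{thm:main}(2) applies.

\subsection{Slow entropy}

\begin{proof}[Proof of Corollary \ref{cor:slow}]
We may assume $\theta<1$. Suppose that $|\widehat\mu(h)|\ge\epsilon$ for some $h\ne0$ and $\epsilon\in(0,1)$. Apply Theorem \ref{thm:growth}, with exponent $\theta/2$, to the image of $\mu$ under $x\mapsto hx$. For every large $T$, the resulting set is covered by $\exp(T^{\theta/2})$ arcs of length $4e^{-T}$.

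Its preimage has $\mu$-measure at least $\epsilon/4$ and is covered by $5|h|\exp(T^{\theta/2})$ arcs of length less than $e^{-T}$. Those of measure less than $\exp(-T^\theta)$ have total measure $o(1)$. On the others $I(x,T)\le T^\theta$, which contradicts the hypothesis.
\end{proof}

\subsection{Exponential sums over small subgroups}

Bourgain, Glibichuk and Konyagin \cite{BGK} obtained a power saving for exponential sums over every subgroup of $(\Z/p\Z)^\times$ with at least $p^\delta$ elements. Theorem \ref{thm:growth} reaches much smaller subgroups and arbitrary moduli. The price is a weaker saving and the presence of finitely many prescribed elements.

\begin{thm}
For $\theta,\epsilon\in(0,1)$ there are $D$ and $q_0$ with the following property. Let $q\ge q_0$, and let $H$ be a subgroup of $(\Z/q\Z)^\times$ that contains $a_1,\dots,a_D$ and has at least $\exp((\log q)^\theta)$ elements. Then for every $c$ coprime to $q$,
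\[
\left|\sum_{u\in H}e\left(\frac{cu}q\right)\right|<\epsilon\,\#H .
\]
\end{thm}

\begin{proof}
Let $\mu$ be the uniform measure on the points $cu/q$ with $u\in H$. It is invariant under $a_1,\dots,a_D$. On its support, $I(x,\log q)=\log\#H\ge(\log q)^\theta$. Theorem \ref{thm:growth} with exponent $\theta/2$ therefore gives $|\widehat\mu(1)|<\epsilon$.
\end{proof}

\section{Further questions}

Does every infinite set of primes generate a rigid semigroup? By Theorem \ref{thm:growth}, an invariant measure other than Lebesgue measure has $I(x,T)\le T^{o(1)}$ on sets whose measure is bounded below. We do not know how to exclude such non-atomic measures without a large set of multipliers. It would also be interesting to remove the coprimality assumption from Theorem \ref{thm:main}(2).

\end{document}
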